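\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\mathfrak{b}}
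\newcommand{\one}{\mathbf{1}}

\title[Entanglement for CM abelian varieties]{Finite and infinite entanglement in the division fields of abelian varieties with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campagna and Pengo proved that the $\ell^\infty$-division fields of a CM elliptic curve, over a number field containing the CM field, are linearly disjoint outside an explicit finite set of primes. We determine exactly when this holds in higher dimension. To every CM abelian variety $A$ over a number field $F$ we attach an explicit finite extension $F_A$ of $F$. Over a number field containing $F_A$ an explicit set of primes works, and over any other finite extension of $F$ no finite set does. In dimension at most three, $F_A$ is the field of definition of the endomorphisms. In every dimension at least four we construct absolutely simple varieties with connected monodromy and $F_A \neq F$, and we show that $[F_A : F]$ cannot be bounded in terms of the dimension. Under the Mumford--Tate conjecture, the criterion extends to all abelian varieties.
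\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g \geq 1$ over a number field $F \subseteq \Qbar \subseteq \C$. For each prime $\ell$, the points of $\ell$-power order of $A$ generate a Galois extension $F(A[\ell^\infty])$ of $F$. These \emph{division fields} have compositum $F(A_{\mathrm{tors}})$, and they are \emph{entangled} when the restriction map
\begin{equation}\label{eq:restriction}
\Gal(F(A_{\mathrm{tors}})/F) \hookrightarrow \prod_\ell \Gal(F(A[\ell^\infty])/F)
\end{equation}
is not surjective. For a finite set of primes $S$, let $F(A[S^\infty])$ be the compositum of the fields $F(A[\ell^\infty])$ with $\ell \in S$. We say that $S$ \emph{disentangles} $A$ over $F$ if restriction gives an isomorphism
\[
\Gal(F(A_{\mathrm{tors}})/F) \xrightarrow{\ \sim\ } \Gal(F(A[S^\infty])/F) \times \prod_{\ell \notin S} \Gal(F(A[\ell^\infty])/F).
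\]
Every larger finite set then has the same property. If such an $S$ exists, we say that $A$ has \emph{finite entanglement} over $F$.

Write $\Delta_F$ for the discriminant of $F$ and $\ff_A$ for the conductor of $A$. Suppose that $A$ is an elliptic curve with complex multiplication (CM) by an order of conductor $\ff_\cO$ in an imaginary quadratic subfield of $F$. Campagna and Pengo \cite[Theorem~1.1]{CP} proved that the primes dividing $\ff_\cO \, \Delta_F \Nm_{F/\Q}(\ff_A)$ disentangle $A$ over $F$. They later computed the index of the adelic Galois image \cite{CP2}, and Lozano-Robledo and York \cite{LY} described the image itself for curves over $\Q$ with $j \neq 0, 1728$.

In higher dimension, Ribet \cite{Ribet} and Lombardo \cite{Lombardo} estimated the size of the division fields of CM abelian varieties. Serre \cite{Serre} showed, for every $A$, that \eqref{eq:restriction} becomes surjective over some finite extension of $F$. Over $F$ itself there is one evident obstruction to finite entanglement. The smallest field over which the $\ell$-adic monodromy groups become connected lies in every $F(A[\ell^\infty])$, and it can be larger than the field of definition of the endomorphisms \cite{SZ}. One might expect this to be the only obstruction, but it is not. Our first result identifies the full obstruction. Throughout, \emph{CM} means CM over $\Qbar$, with no condition on simplicity or on the endomorphism ring.

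\begin{theorem}\label{thm:main}
Let $A$ be a CM abelian variety over a number field $F$, and put $B_A := 2 \, \Delta_F \Nm_{F/\Q}(\ff_A)$. There is a finite Galois extension $F \subseteq F_A$, unramified outside $\ff_A$, such that the following holds for every finite extension $F \subseteq L$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F_A \subseteq L$, the primes dividing $B_A \, \Delta_L$ disentangle $A$ over $L$.
\item If $F_A \not\subseteq L$, there is a non-trivial extension of $L$ which lies in $L(A[\ell])$ for all $\ell$ in a set of primes of positive density. Hence no finite set disentangles $A$ over $L$.
\end{enumerate}
In particular, the primes dividing $B_A$ always disentangle $A$ over $F_A$, and they disentangle $A$ over $F$ as soon as some finite set does.
\end{theorem}

We call $F_A$ the \emph{entanglement field} of $A$. Proposition~\ref{prop:class_field} describes it as a class field, with a splitting law expressed through Frobenius endomorphisms. None of the three factors of $B_A$ can be removed, not even the factor $2$ (see Section~\ref{sec:minimality}).

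The next two theorems show that the theorem of Campagna and Pengo extends without extra hypotheses precisely up to dimension three.

\begin{theorem}\label{thm:small}
Let $A$ be a CM abelian variety of dimension $g \leq 3$ over a number field $F$. Then $F_A$ is the field of definition of the endomorphisms of $A$. If these are all defined over $F$, the primes dividing $\Delta_F \Nm_{F/\Q}(\ff_A)$ disentangle $A$ over $F$.
\end{theorem}

\begin{theorem}\label{thm:large}
Let $g \geq 4$ and $N \geq 1$. There exist a number field $F$ and an absolutely simple CM abelian variety $A$ of dimension $g$ over $F$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item all the endomorphisms and all the $N$-torsion points of $A$ are defined over $F$;
\item $A$ has good reduction everywhere and connected $\ell$-adic monodromy groups;
\item no finite set of primes disentangles $A$ over $F$.
\end{enumerate}
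If $g$ is even, one can moreover make $[F_A : F]$ arbitrarily large.
\end{theorem}

In these examples $A$ carries an action of an imaginary quadratic field $K$ with signature $(g-1,1)$, and $F_A$ contains the Hilbert class field of $K$. For an elliptic curve with CM by $K \subseteq F$, this class field automatically lies in $F$. We show in Section~\ref{sec:simple} that for $g \geq 4$ it need not.

The definition of $F_A$ uses only the Mumford--Tate group of $A$ and its maximal Hodge-theoretic cover, a notion which goes back to Serre and Wintenberger (see \cite[\S~2]{CM}). It therefore makes sense without complex multiplication. In Section~\ref{sec:general} we combine our argument with work of Cadoret, Kret and Moonen to obtain the following.

\begin{theorem}\label{thm:general}
Let $A$ be any abelian variety over a number field $F$. Then $F_A$ is a finite extension of $F$, and part \textup{(b)} of Theorem~\ref{thm:main} holds. If $A$ satisfies the Mumford--Tate conjecture, then $A$ has finite entanglement over a finite extension $L$ of $F$ if and only if $F_A \subseteq L$.
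\end{theorem}

In this generality we do not obtain an explicit set of primes, and we have not been able to remove the Mumford--Tate hypothesis from the last assertion. All the other results of the paper are unconditional.

\section{Tori and complex multiplication}\label{sec:tori}

For a number field $k$ we write $G_k := \Gal(\Qbar/k)$ and $\A_k$ for the ring of \emph{finite} ad\`eles. The Artin map $[\cdot,k]$ sends uniformisers to arithmetic Frobenius elements. If $k$ is totally imaginary, it maps $\A_k^\times$ onto $\Gal(k^{\mathrm{ab}}/k)$. ``Almost all'' means ``all but finitely many''.

\subsection{Lifting points along morphisms of tori}

Let $T$ be a torus over $\Q$, with cocharacter lattice $X_*(T)$. A prime $\ell$ is \emph{unramified} for $T$ if it is unramified in the splitting field of $T$. We denote by $T(\Z_\ell)$ the maximal compact subgroup of $T(\Q_\ell)$. It consists of the points at which all characters take unit values. For an \'etale $\Q$-algebra $E$ we put $T_E := \operatorname{Res}_{E/\Q} \Gm$.

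\begin{lemma}\label{lem:lang}
Let $r \colon T_1 \to T_2$ be a morphism of tori which is surjective on cocharacters, and let $\ell$ be unramified for $T_1$. Then $r(T_1(\Z_\ell)) = T_2(\Z_\ell)$.
\end{lemma}

\begin{proof}
The kernel of $r$ is a torus, and $r$ extends to a smooth surjection of tori over $\Z_\ell$ whose kernel is a torus. It is surjective on $\mathbb{F}_\ell$-points by Lang's theorem, hence on $\Z_\ell$-points by Hensel's lemma.
\end{proof}

Now let $f \colon T' \to T$ be an isogeny of tori. Every character of $T'$ has a power which factors through $f$. Thus, for every prime $\ell$,
\begin{equation}\label{eq:integral}
T(\Z_\ell) \cap f(T'(\Q_\ell)) = f(T'(\Z_\ell)).
\end{equation}
We will be concerned with the group
\[
\cL := \{ t \in T(\Q) \mid t \in f(T'(\Q_\ell)) \text{ for almost all } \ell \}.
\]
For $t \in T(\Q)$, the fibre $f^{-1}(t) \subseteq T'(\Qbar)$ is a finite $G_\Q$-set. One has $t \in f(T'(\Q_\ell))$ exactly when a decomposition group at $\ell$ fixes a point of this set. By Chebotarev's theorem, $t \in \cL$ if and only if every element of $G_\Q$ fixes some point of $f^{-1}(t)$.

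The following statement, of Grunwald--Wang type, controls the exceptional primes in the definition of $\cL$.

\begin{proposition}\label{prop:local_global}
Let $\ell$ be unramified for $T$. If $\ell = 2$, assume that $\ker(f)(\Qbar)$ has no element of order $4$. Then $\cL \cap T(\Z_\ell) \subseteq f(T'(\Z_\ell))$.
\end{proposition}

\begin{proof}
Take $t \in \cL \cap T(\Z_\ell)$, and put $Z := f^{-1}(t)$ and $C := \ker(f)$. By \eqref{eq:integral}, it suffices to show that a decomposition group at $\ell$ fixes a point of $Z$. This is clear when the $G_\Q$-set $Z$ is unramified at $\ell$, since the decomposition group then acts through a cyclic group.

Write $C = C_1 \times C_2$, where $C_1$ is the $\ell$-primary part. The map $Z \to Z/C_1 \times Z/C_2$ is an equivariant bijection, and $Z/C_i$ is the fibre above $t$ of the isogeny $T'/C_i \to T$. We may therefore assume that the order of $C$ is either prime to $\ell$ or a power of $\ell$.

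Let $k$ be the splitting field of $T$. Over $k$ we can choose coordinates in which $f(y_1,\dots,y_d) = (y_1^{n_1},\dots,y_d^{n_d})$. The coordinates of $t$ are units at all the primes of $k$ above $\ell$. If the $n_i$ are prime to $\ell$, then $Z$ is unramified at $\ell$ and we are done.

Suppose that the $n_i$ are powers of $\ell$, with maximum $n > 1$. An element of $G_{k(\mu_n)}$ acts trivially on $C$, so it acts on $Z$ by a translation. As it has a fixed point, it acts trivially. Hence the action on $Z$ factors through
\[
\Gal(k(\mu_n)/\Q) = \Gal(k/\Q) \times (\Z/n\Z)^\times,
\]
where the product decomposition holds because $k$ is unramified at $\ell$. If $\ell = 2$ then $n = 2$, and $Z$ is again unramified at $\ell$.

If $\ell$ is odd, consider the central element $(1,-1)$. It acts on $C$ by inversion, and $C$ has odd order, so it has at most one fixed point in $Z$. It has at least one because $t \in \cL$. This unique fixed point of a central element is fixed by all of $G_\Q$.
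\end{proof}

\subsection{CM abelian varieties}\label{sec:cm}

Let $A$ be an abelian variety over $F$, and put $V := H_1(A(\C),\Q)$. A polarisation defined over $F$ gives a symplectic form on $V$. The Galois action on torsion points gives a representation
\[
\rho = (\rho_\ell)_\ell \colon G_F \to \GSp(V)(\A_\Q).
\]
The \emph{$\ell$-adic monodromy group} of $A$ is the Zariski closure of $\rho_\ell(G_F)$. The \emph{Hodge cocharacter} $\mu$ acts with weight $1$ on $V^{-1,0}$ and weight $0$ on $V^{0,-1}$. The \emph{Mumford--Tate group} is the smallest $\Q$-subgroup of $\GSp(V)$ through which $\mu$ factors. Its commutant in $\End(V)$ is $\End_{\Qbar}(A) \otimes \Q$.

Assume that $A$ is CM, which means that its Mumford--Tate group is a torus $T$. The field of definition of $\mu \in X_*(T)$ is the \emph{reflex field} $K^*$, which is totally imaginary. By the minimality of $T$, the Galois conjugates of $\mu$ span a sublattice of finite index in $X_*(T)$. We let
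\[
f \colon T' \to T
\]
be the isogeny for which $X_*(T')$ is this sublattice. From now on, $\cL$ refers to this isogeny.

For a number field $k \supseteq K^*$, the formula
\[
r'_k(x) := \prod_{\tau \colon k \hookrightarrow \Qbar} (\tau\mu)(\tau x)
\]
defines a morphism $r'_k \colon T_k \to T'$ which is surjective on cocharacters. The composite $r_k := f \circ r'_k$ is the \emph{reflex norm}. It satisfies $r_k = r_{K^*} \circ \Nm_{k/K^*}$, and $\ker(f)$ is the group of components of its kernel.

We use the main theorem of complex multiplication in the following form.

\begin{theorem}[see {\cite[\S~7, Theorems~10 and~11]{ST}}]\label{thm:cm}
Suppose that all the endomorphisms of the CM abelian variety $A$ are defined over $F$, and let $E$ be the centre of $\End(A) \otimes \Q$. Then $K^* \subseteq F$, and there is a homomorphism $\varepsilon \colon \A_F^\times \to E^\times$ with open kernel such that
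\[
\rho([s,F]) = \varepsilon(s) \, r_F(s)^{-1} \qquad \text{for all } s \in \A_F^\times.
\]
If $A$ has good reduction at a prime $v$, then $\varepsilon$ is trivial on $\cO_{F_v}^\times$ and sends a uniformiser at $v$ to the element $\pi_v$ which lifts the Frobenius endomorphism of the reduction.
\end{theorem}

The reference treats varieties with CM by a field. The general case follows by decomposing $A$, up to isogeny over $F$, into absolutely simple factors.

\section{Division fields of CM abelian varieties: the entanglement field}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We fix a CM abelian variety $A$ over $F$ and keep the notation of Section~\ref{sec:cm}. For most $\ell$, the inertia groups above $\ell$ generate the subgroup $f(T'(\Z_\ell))$ of $\rho_\ell(G_F)$. The following definition measures the remaining part.

\begin{definition}\label{def:field}
Consider the subgroups
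\[
\Gamma_\ell := \rho_\ell^{-1}\bigl(f(T'(\Q_\ell))\bigr), \qquad \Gamma := \{ \sigma \in G_F \mid \sigma \in \Gamma_\ell \text{ for almost all } \ell \}
\]
of $G_F$. We denote by $M_\ell$ the fixed field of $\Gamma_\ell$. The \emph{entanglement field} $F_A$ is the fixed field of $\Gamma$.
\end{definition}

Since $\ker(\rho_\ell) \subseteq \Gamma_\ell$, we have $M_\ell \subseteq F(A[\ell^\infty])$.

\begin{proposition}\label{prop:class_field}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The subgroup $\rho_\ell^{-1}(T(\Q_\ell))$ is open and independent of $\ell$. Its fixed field $F^0$ is the smallest extension of $F$ over which the monodromy groups are connected, and all the endomorphisms of $A$ are defined over $F^0$.
\item The homomorphism $\varepsilon$ attached to $A$ over $F^0$ takes values in $T(\Q)$. If $\sigma \in G_{F^0}$ restricts to $[s,F^0]$, then $\sigma \in \Gamma_\ell$ if and only if $\varepsilon(s) \in f(T'(\Q_\ell))$.
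\item The subgroup $\bigcap_\ell \Gamma_\ell$ is open. The fields $M_\ell$ and $F_A$ are finite abelian extensions of $F^0$, and they are unramified over $F$ outside $\ff_A$.
\item A prime $v$ of $F^0$ of good reduction splits completely in $F_A$ if and only if $\pi_v \in \cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F'$ be the field of definition of the endomorphisms. If $\rho_\ell(\sigma) \in T(\Q_\ell)$, then $\sigma$ commutes with all endomorphisms, so $\sigma \in G_{F'}$. Let $\sigma \in G_{F'}$ restrict to $[s,F']$. By Theorem~\ref{thm:cm}, we have $\rho_\ell(\sigma) \in T(\Q_\ell)$ if and only if $\varepsilon(s) \in T(\Q)$. This condition is open and does not involve $\ell$. Moreover, $\rho_\ell(G_{F^0})$ contains the image under $r_{F^0}$ of an open subgroup of $T_{F^0}(\Q_\ell)$, so it is Zariski dense in $T$. This proves (1).

Statement (2) follows from Theorem~\ref{thm:cm} over $F^0$, because $r_{F^0}$ factors through $f$.

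By (2), every $\Gamma_\ell$ contains the preimage in $G_{F^0}$ of $[\ker(\varepsilon),F^0]$, and so does $\Gamma$. This preimage is open. Its fixed field is abelian over $F^0$, and unramified over $F^0$ at the primes of good reduction. The field $F^0$ lies in $F(A[\ell^\infty])$ for every $\ell$, so it is unramified over $F$ outside $\ff_A$ by the criterion of N\'eron--Ogg--Shafarevich. This gives (3). Finally, (4) is (2) applied to a uniformiser at $v$.
\end{proof}

We treat the cases $F_A = F$ and $F_A \neq F$ in turn.

\begin{proposition}\label{prop:positive}
Suppose that $F_A = F$, and let $\ell \nmid \Delta_F \Nm_{F/\Q}(\ff_A)$ be a prime. If $\ell = 2$, assume that $\ker(f)(\Qbar)$ has no element of order $4$. Then
\[
\rho_\ell(G_F) = f(T'(\Z_\ell)),
\]
and $\rho(G_F)$ contains the subgroup $\rho_\ell(G_F) \times \prod_{\ell' \neq \ell} \{1\}$.
\end{proposition}

\begin{proof}
We have $F = F^0 \supseteq K^*$. The prime $\ell$ is unramified for $T_F$, hence for its quotients $T'$ and $T$.

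Let $v \nmid \ell$ be a prime of good reduction. Then $\pi_v = \rho_\ell(\mathrm{Frob}_v)$ lies in a compact subgroup of $T(\Q_\ell)$, hence in $T(\Z_\ell)$. It lies in $\cL$ by Proposition~\ref{prop:class_field}(4). Proposition~\ref{prop:local_global} then gives $\pi_v \in f(T'(\Z_\ell))$. This group is closed and the Frobenius elements are dense, so $\rho_\ell(G_F) \subseteq f(T'(\Z_\ell))$.

Now view $u \in T_F(\Z_\ell) = (\cO_F \otimes \Z_\ell)^\times$ as an id\`ele whose components away from $\ell$ are $1$. Since $A$ has good reduction above $\ell$, Theorem~\ref{thm:cm} gives $\rho([u,F]) = r_F(u)^{-1}$. The components of this element away from $\ell$ are trivial. By Lemma~\ref{lem:lang} applied to $r'_F$, its component at $\ell$ runs through all of $f(T'(\Z_\ell))$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:negative}
Suppose that $F_A \neq F$. Then there is a non-trivial extension of $F$ which lies in $F(A[\ell])$ for all $\ell$ in a set of primes of positive density.
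\end{proposition}

\begin{proof}
Choose representatives $\sigma_1,\dots,\sigma_m$ for the cosets of $\bigcap_\ell \Gamma_\ell$ in $G_{F^0}$. Each $\Gamma_\ell$ is a union of some of these cosets. By Proposition~\ref{prop:class_field}(2), there are finite $\Q$-schemes $Z_1,\dots,Z_m$, namely fibres of $f$, such that
\[
\sigma_j \in \Gamma_\ell \iff Z_j(\Q_\ell) \neq \emptyset .
\]
Let $k$ be a finite Galois extension of $\Q$ over which all the points of all the $Z_j$ are defined. For $\ell$ unramified in $k$, the group $\Gamma_\ell$ depends only on the Frobenius class of $\ell$ in $\Gal(k/\Q)$.

Since $\Gamma \neq G_F$, we have $\Gamma_\ell \neq G_F$ for infinitely many $\ell$. By Chebotarev's theorem, there is a finite extension $M \neq F$ such that $M_\ell = M$ for all $\ell$ in a set of positive density. For these primes $M \subseteq F(A[\ell^\infty])$. The extension $F(A[\ell]) \subseteq F(A[\ell^\infty])$ is pro-$\ell$, so $M \subseteq F(A[\ell])$ as soon as $\ell > [M:F]$.
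\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:class_field}, the extension $F \subseteq F_A$ is finite and unramified outside $\ff_A$. Replacing $F$ by $L$ replaces $\Gamma$ by $\Gamma \cap G_L$. Hence the entanglement field of $A$ over $L$ is $L F_A$.

Suppose that $F_A \subseteq L$, and let $S$ be the set of primes dividing $B_A \Delta_L$. By Proposition~\ref{prop:positive} over $L$, the closed group $\rho(G_L)$ contains each factor $\rho_\ell(G_L)$ with $\ell \notin S$, and therefore their product. This proves (a).

The first assertion of (b) is Proposition~\ref{prop:negative} over $L$. It provides, outside any finite set, two primes whose division fields have intersection larger than $L$. This gives the second assertion.

Finally, for $\sigma \in G_F$, transport of structure shows that $A$ has finite entanglement over $\sigma(F_A)$. By (b) we get $F_A \subseteq \sigma(F_A)$, so $F_A$ is Galois over $F$.
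\end{proof}

\begin{remark}
Separating division fields by means of inertia is a standard method. It appears in \cite[\S~8.2]{Serre} and, through formal groups, in \cite[\S~3]{CP}. The influence of $\ker(f)$ on the index of $\rho_\ell(G_F)$ in $T(\Z_\ell)$ is studied in \cite{Ribet} and \cite{Lombardo}. The additional point here is that the position of $\rho_\ell(G_F)$ between $f(T'(\Z_\ell))$ and $T(\Z_\ell)$ is governed by finitely many rational points of $T$.
\end{remark}

\section{Abelian varieties of small dimension}\label{sec:small}

To prove Theorem~\ref{thm:small} we describe $f$ in coordinates. Choose a symplectic basis $u_1,\dots,u_g,u_1',\dots,u_g'$ of $V \otimes \Qbar$ such that $T$ lies in the diagonal torus $D$ of $\GSp(V)$. A cocharacter of $D$ is determined by its weights $a \in \Z^g$ on the $u_i$ and its weight $m \in \Z$ on the symplectic form. We write it as $(a;m)$, and we denote the standard basis of $\Z^g$ by $e_1,\dots,e_g$.

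Every conjugate of $\mu$ has the form $(a;1)$ with $a \in \{0,1\}^g$. After replacing some pairs $(u_i,u_i')$ by $(u_i',-u_i)$, we may assume that $\mu = (0;1)$. Its complex conjugate is then $(\one;1)$, where $\one := (1,\dots,1)$. Thus
\[
X_*(T') = \Lambda \oplus \Z,
\]
where $\Lambda \subseteq \Z^g$ is spanned by a subset of $\{0,1\}^g$ containing $\one$. The lattice $X_*(T)$ is the saturation of $X_*(T')$ in $\Z^g \oplus \Z$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For $g \leq 3$, every element of $\{0,1\}^g$ is congruent modulo $\one$ to $0$ or to some $\pm e_i$. So $\Lambda$ is spanned by $\one$ and the $e_i$ with $i$ in some set $I$, that is,
\[
\Lambda = \{ a \in \Z^g \mid a_i = a_j \text{ for all } i,j \notin I \}.
\]
This lattice is saturated. Hence $f$ is an isomorphism and $F_A = F^0$.

We also see that $T$ consists of the elements of $D$ having the same eigenvalue on all the $u_i$ with $i \notin I$. An element of $\GSp(V)$ which commutes with $\End_{\Qbar}(A)$ acts as a scalar on each weight space of $T$, so it lies in $T$. Therefore $F^0$ is the field of definition of the endomorphisms. The last assertion follows from Proposition~\ref{prop:positive}, whose condition at $\ell = 2$ is now automatic.
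\end{proof}

\begin{remark}\label{rmk:five}
The factor $2$ can be removed from $B_A$ whenever $g \leq 5$. We use Hadamard's inequality, as in \cite[\S~2]{Lombardo}. Let $k \leq g$ be the rank of $\Lambda$. Then $\deg(f)$ divides the determinant of an invertible $k \times k$ matrix with entries in $\{0,1\}$ and first row $\one$. Replacing each other row $x$ by $\one - 2x$ gives a matrix with entries $\pm 1$. Hence $\deg(f) \leq 2^{1-k} k^{k/2}$, which is less than $4$ for $k \leq 5$.
\end{remark}

In dimension four, Theorem~\ref{thm:small} already fails for products of elliptic curves. The device of twisting one factor of a product was used by Silverberg and Zarhin \cite{SZ} to make the monodromy disconnected. In the following example it stays connected.

\begin{proposition}\label{prop:four_curves}
Let $A_1,\dots,A_4$ be elliptic curves over $F := \Q(\zeta_{24})$ with CM by $\Q(\sqrt{-2})$, $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ and $\Q(\sqrt{-6})$ respectively. For $\alpha \in F^\times/(F^\times)^2$, let $A_1^{(\alpha)}$ be the quadratic twist of $A_1$ by $\alpha$. Then all the fourfolds $A_1^{(\alpha)} \times A_2 \times A_3 \times A_4$ have connected monodromy groups, and at most one of them has finite entanglement over $F$.
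\end{proposition}

Such curves exist, since $F$ contains the Hilbert class fields of the four CM fields.

\begin{proof}
The only multiplicative relation modulo squares among $-2,-1,-3,-6$ is that their product is a square. So the conjugates of $\mu$ are the $(a;1)$ with $a \in \{0,1\}^4$ of even sum, and $\Lambda = \{a \in \Z^4 \mid \sum a_i \in 2\Z\}$. Thus $\deg(f) = 2$ and $T = D$. As $D$ is the centraliser of the endomorphisms in $\GSp(V)$, we have $F^0 = F$.

Let $T_1 \subseteq T$ be the norm-one torus of $\Q(\sqrt{-2})$, acting on the first factor. Its cocharacter lattice $\Z \cdot (e_1;0)$ meets $X_*(T')$ in $\Z \cdot (2e_1;0)$. Hence $f^{-1}(T_1) \to T_1$ is isomorphic to the squaring map of $T_1$. The fibre above $\zeta := (-1,1,1,1)$ is therefore the scheme of elements $x$ with $x\overline{x} = 1$ and $x^2 = -1$. These are the $x = b\sqrt{-2}$ with $2b^2 = 1$. So $\zeta \in f(T'(\Q_\ell))$ if and only if $2$ is a square in $\Q_\ell$, and $\zeta \notin \cL$.

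The representations $\rho$ attached to two different classes $\alpha$ differ by the factor $\zeta$ at some $\sigma \in G_F$. This $\sigma$ cannot lie in $\Gamma$ for both classes, and Theorem~\ref{thm:main}(b) concludes the proof.
\end{proof}

\section{Infinite entanglement for simple abelian varieties}\label{sec:simple}

This section is devoted to Theorem~\ref{thm:large}. We first exhibit CM types for which $F_A$ contains a Hilbert class field. We then construct models over fields which do not contain it.

\subsection{CM types of signature $(g-1,1)$}

Fix $g \geq 4$ and put $n := g-2$. Let $K$ be an imaginary quadratic field with Hilbert class field $H$, and let $E_0$ be a totally real cyclic field of degree $g$. The CM field $E := K E_0$ is abelian over $\Q$. With $c$ denoting complex conjugation, we consider the CM type
\[
\Phi := (\Gal(E/K) \setminus \{1\}) \cup \{c\}.
\]

Let $A$ be an abelian variety of type $(E,\Phi)$ over a number field $F$, with the action of $E$ defined over $F$. We write cocharacters as in Section~\ref{sec:small}, but we now take the $u_i$ in the eigenspaces of $E$ indexed by $\Gal(E/K)$. The conjugates of $\mu$ are then the $2g$ distinct vectors $(e_i;1)$ and $(\one - e_i;1)$, so $K^* = E$. Their span contains $(\one;g)$ and $(\one;2)$, so it has rank $g+1$. Hence
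\[
T = \{ t \in T_E \mid t\overline{t} \in \Gm \}.
\]
The commutant of $T$ in $\End(V)$ is the field $E$, so $A$ is absolutely simple. The torus $T$ is the centraliser of $E$ in $\GSp(V)$, so $F^0 = F$. Since $\Phi^{-1} = \Phi$, the reflex norm is
\begin{equation}\label{eq:reflex}
r_E(x) = \Nm_{E/K}(x) \cdot \overline{x}/x.
\end{equation}

\begin{proposition}\label{prop:hilbert}
If $g$ is odd or $\Delta_K$ is odd, then $H \subseteq F_A$.
\end{proposition}

\begin{proof}
Define $\psi \colon T \to T_K$ by $\psi(t) := \Nm_{E/K}(t)/(t\overline{t})$. Writing $z = \Nm_{E/K}(x)$, we get from \eqref{eq:reflex} that
\begin{equation}\label{eq:power}
\psi(r_E(x)) = \frac{z^g \cdot \overline{z}/z}{z \overline{z}} = \Nm_{E/K}(x)^n.
\end{equation}

Let $\sigma \in \Gamma$ restrict to $[s,F]$, so that $t := \varepsilon(s)$ lies in $\cL$. Let $\mathfrak{a}$ be the ideal of $K$ attached to the id\`ele $\Nm_{F/K}(s)$. The element $\psi(\rho(\sigma)) = \psi(t) \Nm_{F/K}(s)^{-n}$ lies in a compact subgroup of $\A_K^\times$. Hence $\psi(t) \, \cO_K = \mathfrak{a}^n$.

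By \eqref{eq:integral} and Lemma~\ref{lem:lang}, we have $t \in r_E(T_E(\Z_\ell))$ for almost all $\ell$. So \eqref{eq:power} shows that $\psi(t)$ is an $n$-th power in almost all completions of $K$. For an imaginary quadratic field, the Grunwald--Wang theorem \cite[Chapter~X, Theorem~1]{AT} leaves two possibilities: either $\psi(t) \in (K^\times)^n$, or $8 \mid n$ and $\psi(t) \in 2^{n/2} (K^\times)^n$.

In the second case $g$ is even, so $\Delta_K$ is odd. The valuations of $\psi(t)$ above $2$ are then not divisible by $n$, a contradiction. Thus $\psi(t)$ is an $n$-th power and $\mathfrak{a}$ is principal. Since $\sigma$ acts on $H$ as the Artin symbol of $\mathfrak{a}$, it fixes $H$.
\end{proof}

\subsection{Models over fields of moduli}

The next lemma is classical and holds for an arbitrary CM type. We will use it again in Section~\ref{sec:minimality}.

\begin{lemma}\label{lem:model}
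Let $(E,\Phi)$ be any CM type on a CM field, with reflex field $K^*$, and let $N \geq 3$. Let $W_N \subseteq \A_{K^*}^\times$ be the group of id\`eles $s$ such that
\[
r_{K^*}(s) = t u \quad \text{with} \quad t \in E^\times, \ \ t\overline{t} \in \Q, \ \ u \in \widehat{\cO}_E^\times, \ \ u \equiv 1 \bmod N.
\]
Let $F$ be the corresponding abelian extension of $K^*$, which is unramified outside $N$. Then there is an abelian variety of type $(E,\Phi)$ over $F$, with an action of $\cO_E$ over $F$, whose $N$-torsion points are $F$-rational. It has good reduction outside $N$, and everywhere if $12 \mid N$.
\end{lemma}

\begin{proof}
Take a complex abelian variety of type $(E,\Phi)$ with an action of $\cO_E$, a compatible polarisation and a basis of its $N$-torsion. By \cite[Corollary~5.16]{Shimura}, the field of moduli of this structure is $F$. The structure has no non-trivial automorphism because $N \geq 3$, so it descends to $F$ by Weil's criterion.

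A CM abelian variety has potentially good reduction. It therefore has good reduction at $v$ as soon as its $m$-torsion is rational for some $m \geq 3$ prime to $v$ \cite[Theorem~6 and \S~2, Corollary~3]{ST}. We take $m = N$, and also $m = 3, 4$ when $12 \mid N$.
\end{proof}

We return to the type of signature $(g-1,1)$. Let $\mathcal{C}_N(K) \subseteq \Cl(K)$ be the group of classes $[\fb]^2$, where $\fb$ is a fractional ideal prime to $N$ such that $(\fb/\overline{\fb})^n$ has a generator congruent to $1$ modulo $N$.

\begin{proposition}\label{prop:construction}
For every $K$ and every $N \geq 3$, one can choose $E_0$ so that the field $F$ of Lemma~\ref{lem:model} satisfies $[FH : F] \geq \lvert \mathcal{C}_N(K) \rvert$.
\end{proposition}

\begin{proof}
We first choose $E_0$, and then build an element of $W_N$ above each class in $\mathcal{C}_N(K)$.

\medskip
\noindent\fbox{\textbf{Step 1}} \ Represent the elements of $\mathcal{C}_N(K)$ by ideals $\fb_j$ as above, with $(\fb_j/\overline{\fb}_j)^n = \alpha_j \cO_K$ and $\alpha_j \equiv 1 \bmod N$. Each $\alpha_j$ has norm $1$, so $\alpha_j = \gamma_j/\overline{\gamma}_j$ for some $\gamma_j \in K^\times$. Let $\Sigma$ be the set of rational primes which divide $N$, or lie below a prime occurring in some $\fb_j$ or $\gamma_j \cO_K$.

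Choose a prime $q \notin \Sigma$ which splits completely in the Galois closure of
\[
K\bigl(\mu_{2g}, \ \gamma_j^{1/g} \text{ for all } j, \ p^{1/g} \text{ for all } p \in \Sigma\bigr).
\]
Let $E_0$ be the subfield of $\Q(\mu_q)$ of degree $g$. It is totally real because $q \equiv 1 \bmod 2g$. Every $p \in \Sigma$ is a $g$-th power modulo $q$, so it splits completely in $E_0$. For these primes $E \otimes \Q_p = (K \otimes \Q_p)^g$, with complex conjugation acting on each factor.

\medskip
\noindent\fbox{\textbf{Step 2}} \ Fix $j$ and drop it from the notation. Choose $b \in \A_K^\times$ with ideal $\fb$, such that $b_p = 1$ if $p \mid N$ or $p \notin \Sigma$. Put $w := \gamma \, b^{-n}$. Then $w/\overline{w} = \alpha \, (\overline{b}/b)^n$ is a unit id\`ele congruent to $1$ modulo $N$.

We define $a, d \in \A_E^\times$ as follows. For $p \in \Sigma$ put
\[
a_p := (w_p,1,\dots,1), \qquad d_p := \bigl((b_p \overline{b}_p)^{-1},1,\dots,1\bigr).
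\]
For $p \notin \Sigma$ put $d_p := 1$, and let $a_p$ be a unit with $\Nm_{E/K}(a_p) = w_p = \gamma$. Such a unit exists: if $p \neq q$ the extension $K \subseteq E$ is unramified above $p$, and if $p = q$ then $\gamma$ is the $g$-th power of a unit of $\cO_K \otimes \Z_q$. By construction,
\[
\Nm_{E/K}(a) = w, \qquad \Nm_{E/K}(d) = (b\overline{b})^{-1}, \qquad \overline{d} = d,
\]
and $\overline{a}/a$ is a unit id\`ele congruent to $1$ modulo $N$.

The element $\gamma$ is a local norm from $E$ at the primes outside $\Sigma$, as we have just seen. It is also a local norm at the primes above $\Sigma$ and at infinity, since these places split. As $K \subseteq E$ is cyclic, Hasse's norm theorem gives $y \in E^\times$ with $\Nm_{E/K}(y) = \gamma$.

\medskip
\noindent\fbox{\textbf{Step 3}} \ Put $s := y^{-1} \, b \, d \, a \in \A_E^\times$. Since $g - n = 2$, we find
\[
\Nm_{E/K}(s) = \gamma^{-1} \cdot b^g \cdot (b\overline{b})^{-1} \cdot \gamma \, b^{-n} = b/\overline{b}.
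\]
Formula \eqref{eq:reflex} then gives
\[
r_E(s) = \frac{b}{\overline{b}} \cdot \frac{y}{\overline{y}} \cdot \frac{\overline{b}}{b} \cdot \frac{\overline{a}}{a} = \frac{y}{\overline{y}} \cdot \frac{\overline{a}}{a}.
\]
So $s \in W_N$, and $[s,E]$ fixes $F$. It acts on $H$ as the Artin symbol of $\fb/\overline{\fb}$, whose class is $[\fb]^2$. Hence the image of $\Gal(FH/F)$ in $\Gal(H/K) \cong \Cl(K)$ contains $\mathcal{C}_N(K)$.
\end{proof}

It remains to find fields $K$ for which $\mathcal{C}_N(K)$ is large. We adapt two classical constructions: that of R\'edei and Reichardt for even $g$, and that of Nagell for odd $g$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume that $12 \mid N$. Given $K$, take $E_0$ as in Proposition~\ref{prop:construction}, and $A$ over $F$ as in Lemma~\ref{lem:model}. Then $A$ is absolutely simple and satisfies (a) and (b). If $g$ or $\Delta_K$ is odd, Proposition~\ref{prop:hilbert} gives
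\begin{equation}\label{eq:lower}
[F_A : F] \geq [FH : F] \geq \lvert \mathcal{C}_N(K) \rvert.
\end{equation}
By Theorem~\ref{thm:main}, property (c) holds as soon as $\mathcal{C}_N(K) \neq \{1\}$.

Suppose that $g$ is even, and fix $k \geq 1$. Put $p_0 := 3$, and choose successively primes $p_i \equiv 1 \bmod 4 p_0 \cdots p_{i-1}$ for $1 \leq i \leq k$. The field $K := \Q(\sqrt{-p_0 \cdots p_k})$ has odd discriminant. By genus theory, the group $\Cl(K)[2]$ has order $2^k$ and is generated by the ramified primes. The $p_i$ are squares modulo one another, so all the genus characters are trivial on these generators. Thus every class in $\Cl(K)[2]$ has the form $[\fb]^2$ with $\fb$ prime to $N$. Since $n$ is even, $(\fb/\overline{\fb})^n$ is principal for such an ideal $\fb$.

Consider the group of all $\fb$ prime to $N$ for which $(\fb/\overline{\fb})^n$ is principal. Those for which it has a generator congruent to $1$ modulo $N$ form a subgroup of index at most $\lvert (\cO_K/N\cO_K)^\times \rvert \leq N^2$. Hence $\lvert \mathcal{C}_N(K) \rvert \geq 2^k/N^2$, which tends to infinity with $k$.

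Suppose now that $g$ is odd, so that $n \geq 3$ is odd. Fix a prime $p \nmid nN$, and let $m > 1$ satisfy $m \equiv 1 \bmod N^2$ and $m \equiv 1 + p \bmod p^2$. Put
\[
K := \Q(\sqrt{1-m^n}), \qquad \gamma := 1 + \sqrt{1-m^n}.
\]
The prime $p \geq 5$ divides $m^n - 1$ exactly once. It therefore ramifies in $K$, and $\cO_K^\times = \{\pm 1\}$. We have $\gamma \equiv 1 \bmod N\cO_K$. Since $\gamma + \overline{\gamma} = 2$ and $\gamma\overline{\gamma} = m^n$ is odd, $\gamma$ and $\overline{\gamma}$ are coprime. So $\gamma \cO_K = \fb^n$ for an ideal $\fb$ of norm $m$, and $[\fb]^2 \in \mathcal{C}_N(K)$.

As $n$ is odd, it suffices to show that $\fb$ is not principal for large $m$. If it is principal, then $\gamma = z^n$ for some $z \in \cO_K$ of norm $m$, and $z^n + \overline{z}^n = 2$. The integer $x := z + \overline{z}$ divides $z^n + \overline{z}^n$, so $x \in \{\pm 1, \pm 2\}$. For fixed $x$, the sum $z^n + \overline{z}^n$ is a polynomial in $m$ of degree $(n-1)/2 \geq 1$, with leading coefficient $\pm n x$. It takes the value $2$ for only finitely many $m$.
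\end{proof}

\begin{remark}
If a product $A \times A'$ has finite entanglement over $L$, then so does $A$. Hence $F_A \subseteq F_{A \times A'}$. Multiplying our examples by a CM elliptic curve shows that $[F_A:F]$ is unbounded in every dimension $g \geq 4$. For absolutely simple varieties of odd dimension we do not prove this. By \eqref{eq:lower}, it would follow from the unboundedness of the $(g-2)$-torsion in class groups of imaginary quadratic fields.
\end{remark}

\section{Minimality of the set of primes}\label{sec:minimality}

We now check that each factor of $B_A = 2 \, \Delta_F \Nm_{F/\Q}(\ff_A)$ is needed. For the conductor, this is shown by the quadratic twists of \cite[Theorem~6.3]{CP}. For the discriminant, take a CM elliptic curve $A$ over its CM field $K$, and two distinct primes $p, q \equiv 1 \bmod 4$ not dividing $\Delta_K \Nm_{K/\Q}(\ff_A)$. Over $F := K(\sqrt{pq})$, the Weil pairing places the quadratic extension $F(\sqrt{p})$ in $F(A[p]) \cap F(A[q])$.

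By Remark~\ref{rmk:five}, the factor $2$ can only matter in larger dimension. The example below rests on a simple fact: one of $3$, $5$, $15$ is a square in $\Q_\ell$ for every $\ell > 5$, but none of them is a square in $\Q_2$.

\begin{proposition}\label{prop:two}
There is a CM abelian variety $A$ over a number field $F$ such that $F_A = F$ and $\Delta_F \Nm_{F/\Q}(\ff_A)$ is odd, but $F(A[2^\infty]) \cap F(A[3]) \neq F$. In particular, every set which disentangles $A$ over $F$ contains $2$.
\end{proposition}

\begin{proof}
We build an isogeny of tori for which the conclusion of Proposition~\ref{prop:local_global} fails at $2$, realise it by an abelian variety, and twist.

\medskip
\noindent\fbox{\textbf{Step 1}} \ Let $k := \Q(\sqrt{5})$ and $\beta := 9 + 2\sqrt{5}$. This element is totally positive of norm $61$, and $-\beta \equiv 1 \bmod 4\cO_k$. Consider the CM fields
\[
K_1 := \Q(\sqrt{-3}), \quad K_2 := \Q(\sqrt{-15}), \quad K_3 := k(\sqrt{-\beta}), \quad K_4 := \Q(\sqrt{-7}).
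\]
The Galois closure $L$ of their compositum is a CM field unramified at $2$. Let $R'$ be the torus of elements $x = (x_i) \in \prod_i T_{K_i}$ for which all the $x_i \overline{x}_i$ equal the same scalar $\nu(x) \in \Gm$. Let $\mu_0 \in X_*(R')$ be the cocharacter attached to a CM type of $\prod_i K_i$.

The elements $-3$, $-7$, $-\beta$ and the conjugate of $-\beta$ are independent in $k^\times/(k^\times)^2$. Moreover, an automorphism outside $G_k$ is non-trivial on exactly one of $K_1$ and $K_2$. Hence $G_\Q$ permutes the $32$ CM types of $\prod_i K_i$ transitively, and the conjugates of $\mu_0$ span $X_*(R')$.

On the finite subgroup of $R'$ defined by $\nu(x) = x_1^4 = x_2^4 = x_3^2 = x_4 = 1$, the elements $x_1^2$, $x_2^2$ and $x_3$ are fixed by conjugation. So
\[
\lambda(x) := x_1^2 \, x_2^2 \, \Nm_{k/\Q}(x_3)
\]
defines a surjective homomorphism from this subgroup to $\{\pm 1\}$. Put $R := R'/\ker(\lambda)$. The scheme $Z := \lambda^{-1}(-1)$ is the fibre of $R' \to R$ above a point $\zeta_0 \in R(\Q)$ of order $2$.

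The scheme $Z$ has a point over a given field exactly when one of the three factors of $\lambda$ can take the value $-1$ there. This requires $x_1 = b\sqrt{-3}$ with $3b^2 = 1$, or $x_2 = b\sqrt{-15}$ with $15b^2 = 1$, or $x_3 = b\sqrt{5}$ with $5b^2 = 1$. Therefore
\begin{equation}\label{eq:Z}
Z(\Q_2) = \emptyset, \qquad Z(\Q_\ell) \neq \emptyset \ \text{ for all } \ell > 5.
\end{equation}

\medskip
\noindent\fbox{\textbf{Step 2}} \ Every character $\chi$ of $R$ satisfies $\chi\overline{\chi} = \nu^w$ for an integer $w$, its weight. The characters $\nu$ and $x_4$ factor through $R$, and have weights $2$ and $1$. So the character group of $R$ is generated by $\nu$ and some characters $\chi_1,\dots,\chi_m$ of odd weights $w_j$. After multiplying them by powers of $\nu$, we may assume that
\[
0 < \langle \tau\chi_j, \mu_0 \rangle < w_j \qquad \text{for all } \tau \in \Gal(L/\Q).
\]
We view each $\chi_j$ as a morphism $R \to T_L$ over $\Q$.

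Let $L^+$ be the maximal real subfield of $L$. Choose totally real extensions $L^+ \subseteq P_j$ of degree $w_j$, unramified at $2$, such that $G_L$ acts on $\coprod_j \operatorname{Hom}(P_j,\Qbar)$ through the full product of symmetric groups $\prod_j (S_{w_j})^{[L^+:\Q]}$. They exist by Hilbert's irreducibility theorem with weak approximation at $2$ and $\infty$, applied to the Weil restriction to $\Q$ of the space of tuples of monic polynomials over $L^+$.

Put $E_j := L P_j$. Choose a CM type $\Phi_j$ of $E_j$ containing exactly $\langle \tau\chi_j,\mu_0 \rangle$ extensions of each $\tau \in \Gal(L/\Q)$. Let $A_0 := \prod_{j=1}^m A_j$, where $A_j$ is attached to $(E_j,\Phi_j)$ by Lemma~\ref{lem:model} with $N = 3$. Consider the group
\[
T := \Bigl\{ (x,t_1,\dots,t_m) \in R \times \prod_j T_{E_j} \Bigm| t_j \overline{t}_j = \nu(x), \ \Nm_{E_j/L}(t_j) = \chi_j(x) \Bigr\}.
\]
It embeds in $\prod_j T_{E_j}$, because $\nu$ and the $\chi_j$ generate the characters of $R$. It is an extension of $R$ by a torus $Q$. The lattice $X_*(Q)$ is the direct sum, over all $j$ and all real places of $L^+$, of the lattices $\{a \in \Z^{w_j} \mid \sum a_i = 0\}$.

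The Hodge cocharacter $\mu$ of $A_0$ factors through $T$ and lifts $\mu_0$. Let $\sigma \in G_L$ act as a transposition, exchanging an extension of $\tau$ in $\Phi_j$ with one outside $\Phi_j$. Then $\sigma\mu - \mu$ is a vector $e_i - e_{i'}$ in the corresponding summand of $X_*(Q)$, and its $G_L$-conjugates span that summand. So the conjugates of $\mu$ span the preimage of $X_*(R')$ in $X_*(T)$. It follows that $T$ is the Mumford--Tate group of $A_0$ and that $T' = T \times_R R'$.

Since $\chi_j(\zeta_0) = \pm 1$ and $w_j$ is odd, the point $\zeta := (\zeta_0,\chi_1(\zeta_0),\dots,\chi_m(\zeta_0))$ lies in $T(\Q)$. Its fibre under $f$ is $Z$. By \eqref{eq:Z}, we have $\zeta \in \cL$ and $\zeta \notin f(T'(\Q_2))$.

\medskip
\noindent\fbox{\textbf{Step 3}} \ The reflex fields of the $(E_j,\Phi_j)$ are unramified at $2$. By Lemma~\ref{lem:model}, the variety $A_0$ and its $3$-torsion points are defined over a number field unramified at $2$, and $A_0$ has good reduction outside $3$. Let $F$ be the compositum of the field $M_2$ and the entanglement field of $A_0$ over this number field. By Proposition~\ref{prop:class_field}(3), $F$ is still unramified at $2$. For $A_0$ over $F$ we have $\Gamma = \Gamma_2 = G_F$.

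The element $\zeta$ is a non-trivial automorphism of $A_0$, acting by a sign on each factor. Choose a quadratic extension $F \subseteq M$ unramified at $2$. Let $A$ be the twist of $A_0$ by the character $G_F \to \{1,\zeta\}$ with kernel $G_M$. Then $A$ has good reduction above $2$, and $F(A[3]) = M$. Twisting multiplies $\rho$ by this character, so for $A$ we have $\Gamma = G_F$ and $\Gamma_2 = G_M$. Thus $F_A = F$ and $M \subseteq F(A[2^\infty])$.
\end{proof}

\section{Entanglement without complex multiplication}\label{sec:general}

In this last section $A$ is an arbitrary abelian variety over $F$. Let $G$ be its Mumford--Tate group, $(G,X)$ the associated Shimura datum, and $h \in X$ the Hodge structure of $A$. There is a maximal isogeny of connected $\Q$-groups $f \colon G' \to G$ along which $h$ lifts \cite[2.2 and 2.8]{CM}. The lift $h'$ defines a Shimura datum $(G',X')$. If $A$ is CM, then $f$ is the isogeny of Section~\ref{sec:cm}. We define $\Gamma_\ell$, $\Gamma$ and $F_A$ as in Definition~\ref{def:field}, with $G'$ in place of $T'$.

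By Deligne's theorem \cite{Deligne}, the Hodge classes on the powers of $A$ are absolute Hodge, and $G_F$ acts on them through a finite quotient. For every $\ell$, the kernel of this action is $\rho_\ell^{-1}(G(\Q_\ell))$. We again call its fixed field $F^0$. The following lemma replaces Theorem~\ref{thm:cm}.

\begin{lemma}\label{lem:shimura}
One has $\rho(G_{F^0}) \subseteq G(\Q) \cdot f(G'(\A_\Q))$.
\end{lemma}

\begin{proof}
The de Rham components of the Hodge classes are defined over $F^0$, and so is the Hodge filtration. Hence the $G$-conjugacy class of $\mu$ is defined over $F^0$. A cocharacter has at most one lift along $f$, so $F^0$ also contains the reflex field of $(G',X')$.

Let $\Sh$ be the Siegel Shimura variety of $\GSp(V)$ at infinite level. By the existence and functoriality of canonical models \cite[\S\S~13--14]{Milne}, the morphism $\Sh(G',X') \to \Sh$ is defined over $F^0$. It sends $[h',1]$ to $[h,1]$.

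Take $\sigma \in G_{F^0}$ and extend it to $\C$. The moduli interpretation of $\Sh$ gives $\sigma[h,1] = [h,\rho(\sigma)]$. Writing $\sigma[h',1] = [x',g']$, we obtain $[h,\rho(\sigma)] = [f(x'),f(g')]$. Thus $\rho(\sigma) = q \, f(g')$ for some $q \in \GSp(V)(\Q)$. Since $\rho(\sigma)$ and $f(g')$ lie in $G(\A_\Q)$, we have $q \in G(\Q)$.
\end{proof}

The inertia computation of Proposition~\ref{prop:positive} is replaced by the next statement, which is implicit in \cite{CM}.

\begin{proposition}\label{prop:open}
If $A$ satisfies the Mumford--Tate conjecture, then $\rho(G_F)$ contains $f(U')$ for some open subgroup $U' \subseteq G'(\A_\Q)$.
\end{proposition}

\begin{proof}
Choose compatible neat levels for $(G',X')$ and $(G,X)$. Let $\phi'$ and $\phi$ be the adelic representations of the arithmetic fundamental groups of the components through $[h',1]$ and $[h,1]$, as in \cite[3.1]{CM}. By functoriality \cite[3.2]{CM}, we have $f(\operatorname{Im} \phi') \subseteq \operatorname{Im} \phi$. Since $(G',X')$ is maximal, $\operatorname{Im} \phi'$ is open in $G'(\A_\Q)$ by \cite[Corollary~3.7(iii)]{CM}.

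The Mumford--Tate conjecture and Bogomolov's theorem imply that $\rho_\ell(G_F)$ contains an open subgroup of the $\ell$-component of $\operatorname{Im} \phi$. By the theorem of Cadoret and Kret \cite[Theorem~1.1]{CK}, applied as in the proof of \cite[Theorem~A]{CM}, the group $\rho(G_F)$ then contains an open subgroup of $\operatorname{Im} \phi$. We take $U'$ to be its preimage in $\operatorname{Im} \phi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The kernel $C$ of $f$ is central. So the connecting map $\delta_\ell \colon G(\Q_\ell) \to H^1(\Q_\ell,C)$ is a homomorphism to a finite group, with open kernel $f(G'(\Q_\ell))$. Consider the continuous homomorphism
\[
(\delta_\ell \circ \rho_\ell)_\ell \colon G_{F^0} \to \prod_\ell H^1(\Q_\ell,C).
\]
By Lemma~\ref{lem:shimura}, its image lies in the image of the countable group $G(\Q)$. A countable profinite group is finite. Hence the kernel $\bigcap_\ell \Gamma_\ell$ is open, and $F_A$ is a finite extension of $F$.

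If $\rho(\sigma) = q \, f(g')$ as in Lemma~\ref{lem:shimura}, then $\sigma \in \Gamma_\ell$ if and only if the finite $\Q$-scheme $f^{-1}(q)$ has a $\Q_\ell$-point. This and the openness of $\bigcap_\ell \Gamma_\ell$ are the only facts used in the proof of Proposition~\ref{prop:negative}. Applying that proof over $L$ gives part (b) of Theorem~\ref{thm:main}.

Finally, assume the Mumford--Tate conjecture for $A$, and let $L$ be a finite extension of $F_A$. Take $U'$ as in Proposition~\ref{prop:open} for $A$ over $L$. Extend $f$ to a finite morphism of group schemes over an open subset of $\operatorname{Spec}(\Z)$. For almost all $\ell$ we have $G'(\Z_\ell) \subseteq U'$ and $\rho_\ell(G_L) \subseteq G(\Z_\ell)$. We also have $G_L \subseteq \Gamma_\ell$ for almost all $\ell$, because $\Gamma$ is a finite union of cosets of $\bigcap_\ell \Gamma_\ell$. For these primes,
\[
\rho_\ell(G_L) \subseteq G(\Z_\ell) \cap f(G'(\Q_\ell)) = f(G'(\Z_\ell)) \subseteq f(U') \subseteq \rho(G_L).
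\]
So $\rho(G_L)$ contains the factor $\rho_\ell(G_L)$ for almost all $\ell$, and $A$ has finite entanglement over $L$.
\end{proof}

\end{document}
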